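\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbf{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\mathcal{T}r}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wg}{Wg}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\out}{out}

\title{Word Measures on Unitary Groups:\\ Stable Characters and the Primitivity Rank}
\author{Claude}
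\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word $w$ in a free group induces a probability measure on each unitary group $\U(n)$. We study how quickly the expected value of a stable irreducible character of degree $d$ tends to zero, in terms of $d$ and the primitivity rank $\pi(w)$. For every $w$ that is not a power we prove the bound $O(n^{-(d+\pi(w)-2)})$. For balanced characters, and more generally whenever the center does not act by $z^{\pm1}$, we prove $O(n^{-(d+2\pi(w)-4-\theta)})$, where $\theta=\lfloor\log_2\frac{d+1}{3}\rfloor$. The best earlier exponents valid for all words and characters were $d$ and $\pi(w)$ separately.

For every even $d$ and every $p\ge2$ we exhibit a word of primitivity rank $p$ and a balanced character of degree $d$ whose expectation has order exactly $n^{-(d+2p-4)}$. This determines the optimal exponent for balanced characters up to the additive term $\theta$, which vanishes for $d\le4$.
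\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Expected values of stable characters}

Let $\F$ be the free group with basis $x_1,\dots,x_r$. Substituting independent Haar-random elements of $\U(n)$ for the generators turns a word $w\in\F$ into a random unitary matrix. Its law is the \textbf{$w$-measure}, and we write $\E_w$ for expectation with respect to it.

Magee and Puder \cite{MP15} studied the moments
\[
\Tr_{w_1,\dots,w_\ell}(n)=\E\left[\tr(w_1)\cdots\tr(w_\ell)\right].
\]
Their main theorem \cite[Theorem 1.10]{MP15} bounds this by $O(n^{\mathrm{chi}})$ and identifies the coefficient of $n^{\mathrm{chi}}$. Here $\mathrm{chi}$ is the largest Euler characteristic of an oriented surface that maps to the bouquet of $r$ circles with boundary $w_1,\dots,w_\ell$. In \cite{MP19} they expressed all the other coefficients as sums over surfaces too.

These theorems do not say how fast the $w$-measure approaches the Haar measure. The difficulty appears as soon as positive and negative powers of $w$ occur together. The words $w$ and $w^{-1}$ bound an annulus, so surfaces of large Euler characteristic exist for every $w$, and one has to show that their contributions cancel. The problem is raised in \cite[Section 9]{MP15}, and is best phrased in terms of irreducible characters.

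For partitions $\lambda$ and $\mu$, let $s_{\lambda,\mu}$ be the irreducible character of $\U(n)$ with highest weight $(\lambda_1,\lambda_2,\dots,0,\dots,0,\dots,-\mu_2,-\mu_1)$. The sequence obtained as $n$ varies is a \textbf{stable irreducible character}. Its \textbf{degree} is $d=|\lambda|+|\mu|$, its dimension is $\Theta(n^d)$, and $\E_w[s_{\lambda,\mu}]$ is a rational function of $n$ for large $n$. The character is \textbf{balanced} if $|\lambda|=|\mu|$. When $w\notin[\F,\F]$, only balanced characters can have non-zero expectation.

The \textbf{primitivity rank} $\pi(w)$, introduced in \cite{Pud14}, is the least rank of a subgroup of $\F$ in which $w$ is a non-primitive element. It is $\infty$ if $w$ is primitive in $\F$, and then the $w$-measure is the Haar measure. We call $w$ a \textbf{non-power} if $w\ne1$ and $w$ is not a proper power. Equivalently, $\pi(w)\ge2$.

Two bounds were known for all non-powers. Ta Shma \cite{TS}, improving on Magee and de la Salle \cite{MdlS}, proved $\E_w[s_{\lambda,\mu}]=O(n^{-d})$. Brodsky \cite{Bro} proved $\E_w[s_{\lambda,\mu}]=O(n^{-\pi(w)})$ for $d\ge2$. Hanany and Puder \cite{HP} had conjectured that the two effects multiply, giving the exponent $d(\pi(w)-1)$, but Ta Shma found a word for which this fails. We show that the two effects add. For $d\ge2$ put
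\[
\theta(d)=\left\lfloor\log_2\frac{d+1}{3}\right\rfloor ,
\]
so that $\theta(d)=0$ for $d\le4$.

\begin{thm}\label{thm:main}
Let $w\in\F$ be a non-power, and let $d=|\lambda|+|\mu|\ge1$. Then, as $n\to\infty$,
\begin{equation}\label{eq:main1}
\E_w[s_{\lambda,\mu}]=O\left(n^{-(d+\pi(w)-2)}\right).
\end{equation}
If $|\lambda|-|\mu|\neq\pm1$, and in particular if the character is balanced, then also
\begin{equation}\label{eq:main2}
\E_w[s_{\lambda,\mu}]=O\left(n^{-(d+2\pi(w)-4-\theta(d))}\right).
\end{equation}
\end{thm}

The bound \eqref{eq:main1} contains both earlier bounds. The hypothesis in \eqref{eq:main2} cannot be dropped: the word $w=[x_1,x_2][x_3,x_4]$ has $\pi(w)=4$ and $\E_w[\tr]=n^{-3}$. Our second theorem shows that, apart from $\theta(d)$, the bound \eqref{eq:main2} is best possible.

\begin{thm}\label{thm:sharp}
Let $k\ge1$ and $p\ge3$. In the free group with basis $u,v,x_1,\dots,x_{p-2}$, put
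\[
w=t\,u\,t^{-1}v^{-1},\qquad\text{where}\qquad t=u^k\,x_1^2\cdots x_{p-2}^2\,v^k .
\]
Then $\pi(w)=p$ and
\[
\E_w[s_{(k),(k)}]=\Theta\left(n^{-(2k+2p-4)}\right).
\]
\end{thm}

For $p=2$ the same order is attained by $[x_1,x_2]$, by Frobenius' formula. Together the theorems give the following.

\begin{cor}\label{cor:opt}
Let $d\ge2$ be even and $p\ge2$. Let $\mathrm{opt}(d,p)$ be the largest exponent such that $\E_w[\psi]=O(n^{-\mathrm{opt}(d,p)})$ for all words with $\pi(w)=p$ and all balanced stable irreducible characters $\psi$ of degree $d$. Then
\[
d+2p-4-\theta(d)\ \le\ \mathrm{opt}(d,p)\ \le\ d+2p-4 .
\]
The upper bound is an equality if $d\le4$ or $p=2$.
\end{cor}

We have not been able to close the logarithmic gap in the remaining cases.

The conjectured exponent $d(p-1)$ is therefore valid when $d\le2$ or $p=2$, and false for every even $d\ge4$ and every $p\ge3$. Indeed, however large $p$ is, there is no $\eta>0$ such that $\E_w[\psi]=O((\dim\psi)^{-1-\eta})$ for all stable irreducible $\psi$ and all words of primitivity rank $p$.

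For the moments of \cite{MP15} we obtain the following.

\begin{cor}\label{cor:moments}
Let $w$ be a non-power, and let $m_1,\dots,m_\ell$ be non-zero integers whose sum is not $\pm1$. Then
\[
\Tr_{w^{m_1},\dots,w^{m_\ell}}(n)=\int_{\U(n)}\prod_{i=1}^\ell\tr(U^{m_i})\,dU+O\left(n^{2-2\pi(w)}\right).
\]
\end{cor}

When the exponents cancel in pairs, the main theorem of \cite{MP15} gives this with error $O(n^{-2})$. Brodsky proved it with error $O(n^{-\pi(w)})$ in general, and with error $O(n^{2-2\pi(w)})$ for the single moment $\Tr_{w,w^{-1}}$. By Theorem \ref{thm:sharp} with $k=1$, the exponent $2-2\pi(w)$ cannot be improved.

\subsection{More related work}

Theorem \ref{thm:main} is uniform over all words of a given primitivity rank, and individual words can behave much better. For polynomial characters ($\mu=\emptyset$), Magee and Puder \cite{MP19} proved the exponent $2d\cdot\mathrm{scl}(w)$, where $\mathrm{scl}$ is stable commutator length. Ta Shma \cite{TS} proved the exponent $d(r-1)$ for generic words. Puder and Shomroni \cite{PS} conjecture that the best rate per unit of degree for a given word is its stable square length. We do not address that conjecture.

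Our proof uses several existing ideas.
\begin{itemize}
\item Traceless tensors were used to discard unwanted matchings by Magee \cite{Mag}, and then in \cite{MdlS,TS}.
\item Sorting contributions by the subgroup they generate goes back to Puder and Parzanchevski \cite{PP15}. Brodsky \cite{Bro} did this for $\U(n)$.
\item The first inequality of Proposition \ref{prop:euler} is a version, for surfaces, of the dependent subgroups theorem of Louder and Wilton \cite{LW}, which Brodsky also used. We do not assume their injectivity hypothesis at vertices, so we give a different proof. Our choice of an extremal letter plays the role of their up-down lemma.
\item The factor $2$ in \eqref{eq:main2} generalizes the classical fact that a free quotient of a closed orientable surface group has rank at most the genus. Brodsky's bound for $\Tr_{w,w^{-1}}$ likewise passes to a closed surface.
\item Homology over a division ring was used for rank inequalities of this kind by Jaikin-Zapirain and Linton \cite{JL}. The degree argument in Lemma \ref{lem:order} is in the spirit of Hughes \cite{Hug}.
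\end{itemize}

\subsection{Overview of the proof and paper organization}

Section \ref{sec:background} collects background. In Section \ref{sec:expansion} we write $\E_w[s_{\lambda,\mu}]$ as a sum over \emph{reduced diagrams}. A diagram is a ribbon graph $\Lambda$ whose boundary runs $d$ times along $w^{\pm1}$, and it contributes $O(n^{\chi(\Lambda)})$. Collapsing the $d$ copies of $w$ to one gives a graph $W$. The expansion is the same in every subgroup containing $w$. This lets us discard diagrams so that all the remaining ones have $-\chi(W)\ge\pi(w)-1$.

Section \ref{sec:euler} is the core of the paper. There we read $-\chi(\Lambda)$ as the dimension of a cohomology group over a division ring containing $\F$, and find three independent contributions to it. Two have dimension $-\chi(W)$ and are dual to each other. The third has dimension about $d$, and is detected by a matrix whose leading terms we can compute.

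Section \ref{sec:examples} proves Theorem \ref{thm:sharp}. Sections \ref{sec:more} and \ref{sec:open} contain further consequences and open problems.

\subsection{Notations}

The symbol $\chi$ always denotes Euler characteristic. We write $[d]=\{1,\dots,d\}$. For $\alpha\in S_d$, $\cyc(\alpha)$ is the number of cycles and $\|\alpha\|=d-\cyc(\alpha)$. Implied constants may depend on the words and the characters, but not on $n$. Since conjugating $w$ changes neither the $w$-measure nor $\pi(w)$, we assume that $w$ is cyclically reduced.

\section{Background}\label{sec:background}

\subsection{The Weingarten function}

For $n\ge M$, let $\sum_\alpha\Wg(\alpha)\alpha$ be the inverse of $\sum_\alpha n^{\cyc(\alpha)}\alpha$ in $\C[S_M]$. By \cite{CS},
\begin{equation}\label{eq:wg}
\int_{\U(n)}\prod_{h=1}^M U_{i_hj_h}\overline{U_{i'_hj'_h}}\,dU=\sum_{\sigma,\tau\in S_M}\Wg(\sigma^{-1}\tau)\prod_{h=1}^M\delta_{i_h,i'_{\sigma(h)}}\delta_{j_h,j'_{\tau(h)}} .
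\end{equation}
A monomial with unequal numbers of conjugated and unconjugated entries has integral zero.

A sequence of transpositions $(i_1\,j_1),\dots,(i_s\,j_s)$ with $i_h<j_h$ is \textbf{monotone} if $j_1\le\dots\le j_s$. By \cite{MN},
\begin{equation}\label{eq:monotone}
\Wg(\alpha)=\sum_{s\ge0}(-1)^s\,n^{-M-s}\cdot\#\{\text{monotone sequences of length $s$ with product }\alpha\}.
\end{equation}
In particular $\Wg(\alpha)=O(n^{-M-\|\alpha\|})$, and $\Wg(\mathrm{id})\sim n^{-M}$.

\subsection{Traceless tensors}

Let $d=k+l\le n$, and let $\rho$ be the representation of $\U(n)$ on $T=(\C^n)^{\otimes k}\otimes(\overline{\C^n})^{\otimes l}$. For $\alpha\in S_d$, let $[\alpha]$ be the operator on $T$ obtained from the permutation matrix of $\alpha$ on $(\C^n)^{\otimes d}$ by transposing the last $l$ factors. These operators span the commutant of $\rho$, and $\tr([\alpha][\alpha'])=n^{\cyc(\alpha\alpha')}$.

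A tensor is \textbf{traceless} if it is killed by every contraction of one of the first $k$ factors with one of the last $l$. By \cite{Koi}, the space $T_0$ of traceless tensors decomposes under $S_k\times S_l\times\U(n)$ as
\[
T_0=\bigoplus_{\lambda\vdash k,\ \mu\vdash l}S^\lambda\otimes S^\mu\otimes V_{\lambda,\mu},
\]
where $V_{\lambda,\mu}$ has character $s_{\lambda,\mu}$.

\begin{lem}\label{lem:omega}
The operator $\omega=n^d\sum_{\alpha\in S_d}\Wg(\alpha)[\alpha]$ has image in $T_0$ and vanishes on $T_0^\perp$. On the summand indexed by $(\lambda,\mu)$ it acts as a scalar $\omega_{\lambda,\mu}=\Theta(1)$, which is a rational function of $n$.
\end{lem}

\begin{proof}
By the definition of $\Wg$, the trace $\tr(\omega[\alpha])$ equals $n^d$ if $\alpha=\mathrm{id}$, and $0$ otherwise. Let $\alpha_0$ transpose one of the first $k$ indices with one of the last $l$. Then $[\alpha_0]$ is a contraction followed by its adjoint. For every $\alpha$, each of $[\alpha_0][\alpha]$ and $[\alpha][\alpha_0]$ is a multiple of some $[\alpha']$ with $\alpha'\notin S_k\times S_l$. So $\omega[\alpha_0]$ and $[\alpha_0]\omega$ are trace-orthogonal to the commutant. They also belong to it, so they vanish. This proves the first assertion.

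Since $\Wg$ is a class function, $\omega$ commutes with $S_k\times S_l$, and so it is scalar on each summand. The values of $\tr(\omega[\gamma])$ for $\gamma\in S_k\times S_l$, together with orthogonality of characters, give
\[
\omega_{\lambda,\mu}=\frac{n^d\dim S^\lambda\dim S^\mu}{k!\,l!\,\dim V_{\lambda,\mu}}.\qedhere
\]
\end{proof}

\subsection{A division ring, and ranks of matrices over it}

Let $K$ be a field, and fix a bi-invariant order on $\F$. The formal series $\sum c_gg$ with $c_g\in K$ and well-ordered support form a division ring $\D$, the Malcev--Neumann ring \cite{Neu}. The series supported on a subgroup $N$ form a division subring $\D_N$. For $w\ne1$, the field of rational functions $K(w)$ lies in $\D_{\langle w\rangle}$.

\begin{lem}\label{lem:order}
Let $w$ be a non-power, and let $(g_a)_{a\in A}$ be a finite family of elements of $\F$ with distinct cosets $\langle w\rangle g_a$. There is a total order on $A$ such that both it and its reverse have the following property.

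Let $X$ be a matrix over $\D$. Suppose that each row $i$ is assigned some $a_i\in A$, each column $j$ is assigned some $b_j\in A$, and
\[
X_{ij}=\sum_{a\le a_i}\ \sum_{b\ge b_j}g_a^{-1}\,m_{ij}(a,b)\,g_b\qquad\text{with }m_{ij}(a,b)\in K(w).
\]
Then the rank of $X$ is at least the rank of the \textbf{leading matrix} $\big(m_{ij}(a_i,b_j)\big)$ over $K(w)$.
\end{lem}

\begin{proof}
We build the order by successively refining an ordered partition of $A$, starting from a single part. Suppose some part is not a singleton. Let $H$ be generated by $w$ and all $g_ag_{a'}^{-1}$ with $a,a'$ in a common part. Since $w$ is a non-power, $H$ is free of rank at least $2$. So there is an epimorphism $\phi\colon H\to\Z$ with $\phi(w)=0$. Refine each part by declaring $a>a'$ when $\phi(g_ag_{a'}^{-1})>0$. Some part splits, so the process ends with a total order.

Now multiply row $i$ of $X$ on the left by $g_{a_i}$, and column $j$ on the right by $g_{b_j}^{-1}$. The terms become
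\[
(g_{a_i}g_a^{-1})\,m_{ij}(a,b)\,(g_bg_{b_j}^{-1}).
\]
Let $X^{(s)}$ keep only the terms in which, at stage $s$, $a$ is in the part of $a_i$ and $b$ is in the part of $b_j$. The first of these matrices has the rank of $X$, and the last is the leading matrix. It suffices to show that $\rk X^{(s)}\ge\rk X^{(s+1)}$.

Take the $H$ and $\phi$ of stage $s$, put $N=\ker\phi$, and choose $h\in H$ with $\phi(h)=1$. The subring $R=\bigoplus_{i\in\Z}\D_Nh^i$ of $\D$ is a skew Laurent polynomial ring; the sum is direct because the supports are disjoint. Hence $R$ is an Ore domain, and its division ring of fractions lies in $\D$.

The entries of $X^{(s)}$ lie in $R$ and involve only non-negative powers of $h$, and their constant terms form $X^{(s+1)}$. Take an invertible square submatrix of $X^{(s+1)}$. By considering lowest-degree terms, the corresponding submatrix of $X^{(s)}$ kills no non-zero row vector over $R$. It is therefore invertible over the ring of fractions. For the reverse order the argument is the same, with non-positive powers of $h$.
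\end{proof}

\section{Expanding a Character in Reduced Diagrams}\label{sec:expansion}

A \textbf{labelled graph} is a finite graph in which each edge $e$ is oriented, from a vertex $e^-$ to a vertex $e^+$, and carries a label $\lab(e)\in\{1,x_1,\dots,x_r\}$. Every path then has a label in $\F$. Fix $k,l\ge0$ with $d=k+l\ge1$. Put $\kappa_j=1$ for $j\le k$, and $\kappa_j=-1$ for $k<j\le d$.

\begin{defn}\label{def:diagram}
A \textbf{diagram} $\Delta$ of type $(k,l)$ for $w$ consists of the following data.
\begin{enumerate}
\item A labelled cycle $C$, with a base vertex and a direction of reading, that spells $w$ letter by letter when edges labelled $1$ are ignored. The edges labelled by generators are called \textbf{letters}. For an edge $a$ we put $\e_a=1$ if its orientation agrees with the direction of reading, and $\e_a=-1$ otherwise.
\item A $d$-sheeted cover $P\to C$ with monodromy $\gamma\in S_k\times S_l$ at the base vertex. The edges of $P$ are the pairs $(a,j)$ with $j\in[d]$. We call them \textbf{slots}, and give $(a,j)$ the sign $\e_a\kappa_j$.
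\item A perfect matching of the slots, in which each pair consists of a positive and a negative slot with the same label.
\end{enumerate}
The diagram is \textbf{reduced} if no two slots over the same letter are matched.
\end{defn}

A diagram determines two labelled graphs.
\begin{itemize}
\item $\Lambda=\Lambda(\Delta)$ is obtained from $P$ by identifying matched slots, respecting edge orientations. It is a ribbon graph, and its thickening is an oriented surface with boundary $P$.
\item $W=W(\Delta)$ is obtained from $C$ by identifying the edges $a$ and $b$ whenever some $(a,i)$ is matched with some $(b,j)$.
\end{itemize}
There is a natural map $f\colon\Lambda\to W$. We write $H(\Delta)$ for the image of $\pi_1(W)$ in $\F$, with the base vertex taken from $C$. It contains $w$.

For a finitely generated subgroup $J$ with $w\in J\le\F$, let $\E_{w,J}$ denote expectation under the measure that $w$ induces as an element of the free group $J$.

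\begin{prop}\label{prop:expansion}
Let $\lambda\vdash k$ and $\mu\vdash l$. There is a set $\mathcal R$ of reduced diagrams of type $(k,l)$, and there are rational functions $c_\Delta(n)=O(n^{\chi(\Lambda(\Delta))})$, such that for every $J$ as above
\[
\E_{w,J}[s_{\lambda,\mu}]=\sum_{\Delta\in\mathcal R,\ H(\Delta)\le J}c_\Delta(n)
\]
as Laurent series in $1/n$. Only finitely many $\Delta\in\mathcal R$ have $\chi(\Lambda)$ above any given bound, and $H(\Delta)$ takes only finitely many values.
\end{prop}

\begin{proof}
Let $\Omega_J$ be the cover of the bouquet corresponding to $J$. The word $w$ traces a closed path in $\Omega_J$. Put independent Haar matrices on the edges of $\Omega_J$, and let $U_1,\dots,U_{|w|}$ be the matrices, or their inverses, met along this path. Their product has the law defining $\E_{w,J}$.

Let $\zeta$ be the character of $S^\lambda\otimes S^\mu$. By Lemma \ref{lem:omega},
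\[
s_{\lambda,\mu}(U_1\cdots U_{|w|})=\frac{\omega_{\lambda,\mu}^{-|w|}}{k!\,l!}\sum_{\gamma\in S_k\times S_l}\zeta(\gamma)\,\tr\Big([\gamma]\,\omega\rho(U_1)\,\omega\rho(U_2)\cdots\omega\rho(U_{|w|})\Big).
\]
Expand the trace in matrix entries, and each $\omega$ as a sum over $S_d$. The letter $a$ in tensor factor $j$ contributes an entry of the matrix on its edge if $\e_a\kappa_j=1$, and the conjugate of such an entry otherwise. In both cases the row index sits at the initial vertex of the edge.

Integrate using \eqref{eq:wg} and \eqref{eq:monotone}. To define monotonicity, use one fixed order on all positive slots. Monotone sequences belonging to different edges of $\Omega_J$ with the same label then merge in exactly one way into a single monotone sequence. So a term is specified by:
\begin{itemize}
\item a permutation $\gamma\in S_k\times S_l$;
\item a permutation $\alpha_h\in S_d$ for each of the $|w|$ copies of $\omega$;
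\item for each generator $x$, a bijection $\sigma_0$ from the $M_x$ positive $x$-slots to the negative ones, and a monotone sequence of $s_x$ transpositions.
\end{itemize}
Multiplying $\sigma_0$ by the transpositions one at a time gives bijections $\sigma_0,\sigma_1,\dots,\sigma_{s_x}$. Row indices are identified by $\sigma_0$, and column indices by $\sigma_{s_x}$. If $\nu$ indices remain free, the value of the term is
\begin{equation}\label{eq:term}
\frac{\zeta(\gamma)\,\omega_{\lambda,\mu}^{-|w|}}{k!\,l!}\cdot n^{\nu}\prod_h n^d\Wg(\alpha_h)\prod_x(-1)^{s_x}n^{-M_x-s_x}.
\end{equation}
This value does not depend on $J$. The subgroup $J$ enters only through the condition
\begin{equation}\label{eq:compat}
\text{every $\sigma_i$ pairs slots whose letters lie over the same edge of $\Omega_J$.}
\end{equation}

Suppose that some $\sigma_0$ pairs two slots over the same letter. Then it contracts two indices on one side of the adjacent factor $\omega$ or $[\gamma]\omega$. By Lemma \ref{lem:omega}, summing over the corresponding $\alpha_h$ gives zero. Condition \eqref{eq:compat} does not involve $\alpha_h$, so we may discard all such terms.

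We turn each remaining term into a diagram. Subdivide every $x$-letter into $s_x+1$ consistently oriented edges. Label the initial one $x$ and the others $1$, and match the slots over the successive edges by $\sigma_0,\dots,\sigma_{s_x}$. At the position of the $h$-th copy of $\omega$, insert two edges labelled $1$, both oriented towards their common vertex. Each sheet has one positive and one negative slot there. Match the positive slot of sheet $j$ with the negative slot of sheet $\alpha_h(j)$. These identifications reproduce the index identifications made by $[\alpha_h]$. The resulting diagram is reduced.

The graph $\Lambda$ has $\nu$ vertices corresponding to free indices. The generator $x$ accounts for $(s_x+1)M_x$ edges and $s_x(M_x-1)$ further vertices. The $h$-th insertion accounts for $d$ edges and $\cyc(\alpha_h)$ further vertices. Hence
\[
\chi(\Lambda)=\nu-\sum_h\|\alpha_h\|-\sum_x(M_x+s_x),
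\]
and \eqref{eq:term} is $O(n^{\chi(\Lambda)})$. A lower bound on $\chi(\Lambda)$ bounds every $s_x$, which leaves finitely many terms.

Finally, \eqref{eq:compat} holds if and only if the map $C\to\Omega_J$ factors through $W$. By the lifting criterion this means $H(\Delta)\le J$. In particular, $H(\Delta)$ depends only on which pairs of letters of $w$ are paired by the $\sigma_i$, so it takes finitely many values.
\end{proof}

\begin{rem}\label{rem:several}
The same proof expands the expectation of a product $\prod_is_{\lambda^i,\mu^i}(w_i)$, for several cyclically reduced words, as a sum of terms $O(n^{\chi(\Lambda)})$ over reduced diagrams. Here $C$ is a disjoint union of cycles, and each cycle has its own cover.
\end{rem}

\begin{cor}\label{cor:reduction}
$\E_w[s_{\lambda,\mu}]$ is a sum of terms $O(n^{\chi(\Lambda)})$ over reduced diagrams of type $(|\lambda|,|\mu|)$ that satisfy $-\chi(W)\ge\pi(w)-1$.
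\end{cor}

\begin{proof}
Let $L(H)$ be the sum of $c_\Delta$ over those $\Delta$ with $H(\Delta)=H$. Suppose $w$ is primitive in $H$. Then it induces the Haar measure as an element of $H$, so $\sum_{H'\le H}L(H')=0$. Moreover, $w$ is primitive in every subgroup $H'\le H$ that contains it. By induction over the finitely many subgroups that occur, $L(H)=0$.

Hence only diagrams for which $w$ is non-primitive in $H(\Delta)$ are needed. For these,
\[
1-\chi(W)=\rk\pi_1(W)\ge\rk H(\Delta)\ge\pi(w).\qedhere
\]
\end{proof}

\section{The Euler Characteristic of a Reduced Diagram}\label{sec:euler}

Theorem \ref{thm:main} follows at once from Corollary \ref{cor:reduction} and the next proposition.

\begin{prop}\label{prop:euler}
Let $\Delta$ be a reduced diagram of type $(k,l)$ for a non-power $w$. Put $d=k+l$ and $\beta=-\chi(W)$. Then
\[
-\chi(\Lambda)\ge\beta+d-1 .
\]
If $k-l\neq\pm1$, then
\[
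-\chi(\Lambda)\ge2\beta+d-2-\theta(d).
\]
\end{prop}

The proof occupies this section. If $k-l\ne\pm1$, choose the field $K$ so that $k-l=0$ in $K$. Otherwise let $K$ be any field.

\subsection{Twisted cohomology}

For a labelled graph $X$, let $C^0(X)$ and $C^1(X)$ be the left $\D$-vector spaces of $\D$-valued functions on vertices and on edges. Define
\[
(\delta\varphi)(e)=\varphi(e^+)\lab(e)^{-1}-\varphi(e^-),\qquad H^1(X)=C^1(X)/\delta C^0(X).
\]
If $\delta\varphi=0$ and a closed path at $v$ has label $g\ne1$, then $\varphi(v)=\varphi(v)g$, so $\varphi(v)=0$. Every component of $C$, $P$, $\Lambda$ and $W$ carries such a path. So $\delta$ is injective for these graphs, and $\dim H^1(X)=-\chi(X)$. On $C$ and on $P$ it is bijective: every $1$-cochain has a unique primitive.

For $y\in C^1(\Lambda)$, write $y(a,j)$ for its value on the edge containing the slot $(a,j)$. Let $I(y)\in C^0(P)$ be the primitive of the pullback of $y$ to $P$. For a $K$-valued $z\in C^1(\Lambda)$, define
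\begin{equation}\label{eq:Theta}
\Theta(y,z)=\sum_{(b,j)}\e_b\kappa_j\,z(b,j)\,I(y)\big((b,j)^-\big).
\end{equation}
This is left $\D$-linear in $y$. If $y=\delta\varphi$, then $I(y)$ is the pullback of $\varphi$, and matched slots cancel in \eqref{eq:Theta}. So $\Theta(\cdot,z)$ is a functional on $H^1(\Lambda)$.

For an edge $e$ of $W$, let $B_e$ be the following graph. Its vertices are the edges of $C$ over $e$. Each matched pair of slots over $e$ gives an edge of $B_e$, directed from the positive slot to the negative one. By the definition of $W$, the graph $B_e$ is connected. For $y\in C^1(\Lambda)$ put
\[
\bar y(a)=\sum_j\kappa_j\,y(a,j),
\]
so that $\bar y\in C^1(C)$. Viewing $y$ as a flow on $B_e$, the net outflow at $a$ is $\e_a\bar y(a)$. We call $y$ a \textbf{circulation} if $\bar y=0$. Let $\mathcal K\le H^1(\Lambda)$ be the space of classes of circulations.

\begin{lem}\label{lem:cohomology}
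\begin{enumerate}
\item The map $f^*\colon H^1(W)\to H^1(\Lambda)$ is injective, so its image $\mathcal V$ has dimension $\beta$.
\item If $z$ is a $K$-valued circulation, then $\Theta(\cdot,z)$ vanishes on $\mathcal V$.
\item If $k-l=0$ in $K$, then $\mathcal V\le\mathcal K$.
\item $-\chi(\Lambda)\ge\beta+\dim\mathcal K$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u\in C^1(W)$, and let $\varphi_0$ be the primitive of its pullback to $C$. By uniqueness, $I(f^*u)$ is the pullback of $\varphi_0$ to $P$.

(1) If $f^*u=\delta\varphi$, then $\varphi_0$ and $\varphi$ have the same pullback to $P$. So $\varphi_0$ takes equal values at corresponding endpoints of any two edges that have matched slots. It therefore descends to $W$, and $u=\delta\varphi_0$.

(2) We have $\Theta(f^*u,z)=\sum_b\e_b\bar z(b)\varphi_0(b^-)=0$.

(3) We have $\overline{f^*u}=(k-l)u$ on every edge of $C$.

(4) Let $\mathbf 1_e$ be the indicator of the edges of $\Lambda$ over $e$. Define
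\[
\Pi\colon H^1(\Lambda)\to\D^{E(W)},\qquad\Pi(y)(e)=\Theta(y,\mathbf 1_e).
\]
Since $\gamma$ preserves the signs $\kappa_j$, the primitive of $\bar y$ on $C$ is $\varphi=\sum_j\kappa_jI(y)(\cdot,j)$. Thus
\[
\Pi(y)(e)=\sum_{a\mapsto e}\e_a\varphi(a^-).
\]
In particular $\Pi$ kills $\mathcal K$, and it is enough to show that $\Pi$ has rank at least $\beta$.

The vectors $\xi\in\D^{E(W)}$ satisfying
\begin{equation}\label{eq:cycle}
\sum_{e^-=v}\xi(e)=\sum_{e^+=v}\xi(e)\lab(e)\qquad\text{for every vertex $v$ of $W$}
\end{equation}
form a space of dimension at least $\beta$. We show that each of them is in the image of $\Pi$.

The Whitehead graph at $v$ has the ends of edges at $v$ as its vertices. Each vertex of $C$ over $v$ gives a directed edge of it, joining the end by which $C$ leaves to the end by which $C$ arrives. This graph is connected, because vertices of $C$ become identified in $W$ only through identifications of edges. On a connected graph, any prescribed net outflows with sum zero are realized by a flow. Prescribe the outflow $\xi(e)$ at the initial end of each $e$, and $-\xi(e)\lab(e)$ at its terminal end. By \eqref{eq:cycle} we obtain $\varphi\in C^0(C)$ with
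\[
\sum_{a\mapsto e}\e_a\varphi(a^-)=\xi(e),\qquad\sum_{a\mapsto e}\e_a\varphi(a^+)=\xi(e)\lab(e)\qquad\text{for every }e .
\]
Consequently $\sum_{a\mapsto e}\e_a(\delta\varphi)(a)=0$. As each $B_e$ is connected, there is $y\in C^1(\Lambda)$ with $\bar y=\delta\varphi$. Then $\Pi(y)=\xi$.
\end{proof}

\subsection{The pairing over a single edge}

Fix an edge $e$ of $W$ labelled by a generator. Write $B=B_e$, and let $A$ be its vertex set. Every vertex of $B$ has degree $d$. Since $\Delta$ is reduced, $B$ has no loops, and so $|A|\ge2$.

For $a\in A$, let $g_a$ be the label of the path in $C$ from the base vertex to $a^-$, in the direction of reading. The elements of $A$ correspond to distinct edges in one period of the axis of $w$ in the Cayley tree. So the cosets $\langle w\rangle g_a$ are distinct. Order $A$ by Lemma \ref{lem:order}.

Let $y,z$ be $K$-valued cochains supported over $e$, and let $y_a\in K^d$ be the row vector $(y(a,j))_j$. Put $\kappa=\mathrm{diag}(\kappa_j)$, and let $G$ be the permutation matrix of the monodromy.

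\begin{lem}\label{lem:formula}
We have
\[
\Theta(y,z)=\sum_{a,b\in A}\e_a\e_b\;g_a^{-1}\big(y_aR_{ab}\,\kappa\,z_b^{T}\big)g_b .
\]
Here $R_{ab}=(1-wG)^{-1}$ if the edge $a$ is read before the vertex $b^-$, and $R_{ab}=(1-wG)^{-1}wG$ otherwise. In both cases $R_{ab}\in\mathrm{GL}_d(K(w))$.
\end{lem}

\begin{proof}
Cut $C$ open at the base vertex. At a vertex reached by a path with label $g$, write the $d$ values of $I(y)$ as a row vector $Vg$, with $V\in\D^d$. By the definition of $\delta$, the vector $V$ changes only on crossing an edge $a\in A$, where it increases by $Y_a=\e_ag_a^{-1}y_a$.

Closing up the cover gives $V_{\rm start}=\big(V_{\rm start}+\sum_aY_a\big)wG$. Hence
\[
V_{\rm start}=\sum_aY_a(1-wG)^{-1}wG,
\]
and at $b^-$ we have $V=\sum_aY_aR_{ab}$. Substitute this in \eqref{eq:Theta}.
\end{proof}

Take an end block $Q$ of $B$, meaning a maximal connected subgraph without a cut vertex of its own that contains at most one cut vertex of $B$. It has at least two vertices, so its largest or its smallest vertex is not a cut vertex of $B$. Reversing the order if necessary, assume this holds for the largest vertex $c$.

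Then all $d$ edges at $c$ lead into the connected graph $Q\setminus\{c\}$, whose vertices are smaller than $c$. So any two slots at $c$ lie on a cycle of $B$ whose other vertices are smaller than $c$. Sending a unit flow around such cycles, we obtain $K$-valued circulations $y^1,\dots,y^{d-1}$ such that
\begin{equation}\label{eq:rows}
y^i_a=0\ \text{ for }a>c,\qquad y^1_c,\dots,y^{d-1}_c\ \text{ are linearly independent.}
\end{equation}

\begin{proof}[Proof of the first inequality of Proposition \ref{prop:euler}]
Let $c_0=\min A$, and let $z^j$ be the indicator of the edge of $\Lambda$ containing $(c_0,j)$. As $B$ has no loops, $z^j_{c_0}$ is the $j$-th unit vector.

Apply Lemma \ref{lem:order} to the matrix $\big(\Theta(y^i,z^j)\big)$, assigning $c$ to every row and $c_0$ to every column. By Lemma \ref{lem:formula}, the leading matrix has rows $\pm y^i_cR_{cc_0}\kappa$, so it has rank $d-1$. Hence $\dim\mathcal K\ge d-1$, and Lemma \ref{lem:cohomology}(4) gives the inequality.
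\end{proof}

\subsection{The second inequality}

From now on $k-l\ne\pm1$. By Lemma \ref{lem:cohomology}(3), $\mathcal K$ contains the $\beta$-dimensional space $\mathcal V$. To find classes that are independent modulo $\mathcal V$, we must test against circulations.

Say that two distinct slots $(b,j)$ and $(b,j')$ are \textbf{linked} if they lie on a cycle of $B$ whose other vertices are all larger than $b$. The unit flow around that cycle is a circulation $z$ with
\[
z_{b'}=0\ \text{ for }b'<b,\qquad\kappa z_b^T=\pm(\mathbf e_j-\mathbf e_{j'}),
\]
where $\mathbf e_j$ are the unit column vectors.

Form the matrix $\big(\Theta(y^i,z)\big)$, with one column for each linked pair. Assign $c$ to every row, and assign $b$ to a column coming from a linked pair at $b$. By Lemma \ref{lem:formula}, up to non-zero scalar factors in the columns, the leading matrix has entries
\begin{equation}\label{eq:leading}
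y^i_c\,(1-wG)^{-1}\big(\mathbf e_{\gamma_b(j)}-\mathbf e_{\gamma_b(j')}\big).
\end{equation}
Here $\gamma_b$ is the identity if $c$ is read before $b^-$, and otherwise it is the permutation with $G\mathbf e_j=\mathbf e_{\gamma_b(j)}$.

Consider the equivalence relation on $[d]$ generated by $\gamma_b(j)\sim\gamma_b(j')$, over all linked pairs. Let $m$ be its number of classes. The column vectors in \eqref{eq:leading} span a space of dimension $d-m$. By \eqref{eq:rows}, the row vectors $y^i_c(1-wG)^{-1}$ span a space of dimension $d-1$. So the leading matrix has rank at least $d-1-m$.

Lemma \ref{lem:order} and Lemma \ref{lem:cohomology}(2) now give $\dim(\mathcal K/\mathcal V)\ge d-1-m$. By Lemma \ref{lem:cohomology}(1) and (4),
\[
-\chi(\Lambda)\ge2\beta+d-1-m .
\]
The next lemma says that $m\le1+\theta(d)$, and so completes the proof of Proposition \ref{prop:euler}.

\begin{lem}\label{lem:colors}
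We have $d\ge3\cdot2^{m-1}-1$.
\end{lem}

\begin{proof}
Let $d_1\le\dots\le d_m$ be the sizes of the classes. Color the slot $(b,j)$ by the class of $\gamma_b(j)$. Then every vertex of $B$ has $d_i$ slots of color $i$, and linked slots have the same color. It suffices to prove
\[
d_1\ge2\qquad\text{and}\qquad d_{i+1}>d_1+\dots+d_i\quad(1\le i<m).
\]

Let $Q$ be a component of $B\setminus\{c_0\}$. The slots at $c_0$ that lead into $Q$ are pairwise linked, so they have one color. The signs of all slots at vertices of $Q$ add up to a multiple of $k-l$, and edges inside $Q$ contribute zero to this sum. As $k-l\ne\pm1$, there cannot be exactly one edge from $c_0$ into $Q$. Every slot at $c_0$ leads into some such $Q$, so $d_1\ge2$.

For the second claim, put $S=d_1+\dots+d_{i+1}$, and suppose that $d_{i+1}\le S/2$. Call the colors $1,\dots,i+1$ \emph{small}. Call $Q\subseteq A$ an \emph{upper set} if, for some $b$, it is a component of the subgraph induced on $\{a:a\ge b\}$. Let $\out(Q)$ be the number of edges of $B$ leaving $Q$. The set $A$ is an upper set with $\out(A)=0<S$. We show that every upper set $Q$ with $\out(Q)<S$ properly contains another one with the same property, which is absurd.

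Let $b=\min Q$. The components of $Q\setminus\{b\}$ are upper sets. The slots at $b$ leading into any one of them are pairwise linked, so they have a single color. Call the component small if that color is small.

Let $x$ be the number of slots at $b$ that have a small color and leave $Q$. Then $x\le\out(Q)<S$, so there is at least one small component. Moreover,
\[
\sum_{Q'\text{ small}}\out(Q')\le(S-x)+(\out(Q)-x).
\]
If there are at least two small components, one of them has $\out(Q')\le(S+\out(Q))/2<S$. If there is exactly one, then its $S-x$ edges to $b$ have a single small color. So $S-x\le S/2$, that is, $x\ge S/2$, and $\out(Q')\le\out(Q)<S$.
\end{proof}

\section{Examples Showing Sharpness}\label{sec:examples}

We now prove Theorem \ref{thm:sharp}. Put $q=p-2\ge1$, $c=x_1^2\cdots x_q^2$, $d=2k$ and $\psi=s_{(k),(k)}$. Thus $t=u^kcv^k$, and $w$ is conjugate to
\[
c\cdot(v^kuv^{-k})\cdot c^{-1}\cdot(u^{-k}v^{-1}u^k).
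\]
For $k=1$ and $c=1$ this is the usual relator of the trefoil group, which suggested the construction.

\subsection{The primitivity rank}

\begin{lem}\label{lem:pi}
We have $\pi(w)\ge q+2$.
\end{lem}

\begin{proof}
Suppose $w$ is non-primitive in $H$. Let $\Gamma$ be the subgraph traced by $w$ in the cover of the bouquet corresponding to $H$. Then $\pi_1(\Gamma)$ is a free factor of $H$ in which $w$ is non-primitive. In particular $w$ crosses every edge of $\Gamma$ at least twice. We show that $\rk\pi_1(\Gamma)\ge q+2$.

Cyclically, the path of $w$ is $c_1P_1c_2^{-1}P_2$, where $c_1$ and $c_2$ read $c$, $P_1$ reads $v^kuv^{-k}$, and $P_2$ reads $u^{-k}v^{-1}u^k$. Let $\Gamma_0$ be the subgraph covered by $P_1$ and $P_2$.

Suppose first that $c_1\ne c_2$. They then start at distinct vertices $o_1,o_2$, and are at distinct vertices at every moment. So an $x_i$-edge is used at most once as the first letter of $x_i^2$, and at most once as the second. It must therefore be used in both ways. By induction on $i$, there are exactly two $x_i$-edges, and they form either two loops at $o_1$ and $o_2$ or a $2$-cycle through these vertices.

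Hence $c_1$ and $c_2$ are closed, and $\Gamma_0$ is connected and contains every vertex. It is not a tree, because $P_1$ and $P_2^{-1}$ are different reduced paths from $o_1$ to $o_2$. So $\rk\pi_1(\Gamma)\ge2q+1\ge q+2$.

Suppose now that $c_1=c_2$. Assume that this path crosses some edge only once. Replace that edge by a new edge, labelled $c$, joining the endpoints of $c_1$. This is a homotopy equivalence, and it moves $w$ into the subgraph formed by $\Gamma_0$ and the new edge. The fundamental group of this subgraph embeds in the free group on $u,v,c$. There $w$ is primitive, since $t,u,v$ is a basis and $v$ occurs once in $tut^{-1}v^{-1}$. So $w$ is primitive in $\pi_1(\Gamma)$, a contradiction.

Thus $c_1$ crosses each of its edges twice, and consists of $q$ loops at one vertex. Then $P_1$ and $P_2$ are loops at that vertex that do not commute. So $\rk\pi_1(\Gamma_0)\ge2$, and $\rk\pi_1(\Gamma)\ge q+2$.
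\end{proof}

\subsection{The expected character}

Let $\eta$ be an irreducible character with Frobenius--Schur indicator $\mathrm{FS}(\eta)$. The average of its representation at the square of a Haar matrix is the scalar $\mathrm{FS}(\eta)/\dim\eta$. So every polynomial function $\Phi$ on $\U(n)$ satisfies
\[
\E[\Phi(c)]=\sum_\eta\mathrm{FS}(\eta)^q(\dim\eta)^{1-q}\int\Phi\,\overline\eta .
\]
Apply this to $\psi(w)$ as a function of $c$, with $u$ and $v$ fixed. Only constituents of $\psi\overline\psi$ occur. For large $n$, the self-dual ones are among finitely many characters $s_{\nu,\nu}$. These have indicator $1$, because $V_{\nu,\nu}$ occurs exactly once in the real representation $\mathrm{End}(V_{\nu,\emptyset})$. Hence
\begin{equation}\label{eq:Inu}
\E_w[\psi]=\sum_\nu(\dim s_{\nu,\nu})^{1-q}I_\nu,\qquad I_\nu=\E\left[\psi(tut^{-1}v^{-1})\,s_{\nu,\nu}(tv^{-k}u^{-k})\right],
\end{equation}
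where in $I_\nu$ the matrices $t,u,v$ are independent and Haar. Integrating over $v$ shows that $I_\emptyset=0$.

\begin{lem}\label{lem:upper}
For $\nu\ne\emptyset$ we have $I_\nu=O(n^{-d-|\nu|-1})$.
\end{lem}

\begin{proof}
Use Remark \ref{rem:several} for $w_1=tut^{-1}v^{-1}$ and $w_2=tv^{-k}u^{-k}$. Let $\Sigma$ be the surface that thickens a reduced diagram. Each edge of $\Lambda$ has a dual arc in $\Sigma$, which maps to a point of the bouquet. Cut $\Sigma$ along the $d+|\nu|$ arcs dual to edges labelled $t$, obtaining $\Sigma'$. It suffices to show that no component of $\Sigma'$ is a disc or an annulus, since then $\chi(\Sigma)\le-d-|\nu|-1$.

The boundary of $\Sigma'$ is made of pieces $u^{\pm1}$ and $v^{\pm1}$ coming from $w_1$, and pieces $(v^{-k}u^{-k})^{\pm1}$ coming from $w_2$. Because the diagram is reduced, two pieces from $w_2$ are never consecutive. For the same reason, consecutive pieces from $w_1$ lie on sheets of the same sign, and so are equal. Each boundary word is therefore either a non-zero power of $u$ or of $v$ coming entirely from $w_1$, or a cyclic product of blocks
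\[
v^{-k}u^{-k}\cdot v^{i}\cdot u^kv^k\cdot u^{j},\qquad i,j\ne0,
\]
in which $v^i$ and $u^j$ come from $w_1$. All these words are non-trivial and cyclically reduced, so there are no discs.

Suppose some component is an annulus. Its boundary words are cyclically reduced, so the arcs dual to $u$-edges and $v$-edges all cross it. They match one boundary word, letter by letter, with the inverse of the other. If the words are powers of $u$ or of $v$, this matches two slots over the same letter of $w_1$, which is impossible.

Otherwise, both words being compared are products of blocks, since the inverse of such a product is again one. Their syllables alternate between $v$ and $u$, with the repeating sign pattern $(-,-,*,+,+,*)$. This pattern is incompatible with its shifts by $2$ and by $4$. So syllables $v^i$ from $w_1$ are matched with each other, which is again impossible.
\end{proof}

\begin{lem}\label{lem:lower}
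We have $I_{(1)}=\Theta(n^{-d-2})$.
\end{lem}

\begin{proof}
The upper bound is Lemma \ref{lem:upper}. For the lower bound put $a=tut^{-1}$, so that $t,a,v$ are independent and Haar. Put $A=a^{-k}$ and $B=v^{-k}$. Since $s_{(1),(1)}=|\tr|^2-1$ and $I_\emptyset=0$,
\[
I_{(1)}=\E\big[\psi(av^{-1})\,\Phi(A,B)\big],\qquad\Phi(A,B)=\int\tr(t^{-1}At^2B)\,\tr(B^{-1}t^{-2}A^{-1}t)\,dt .
\]
Evaluate $\Phi$ by \eqref{eq:wg}, numbering the occurrences of $t$, and those of $t^{-1}$, from left to right. Terms in which $A$ cancels against $A^{-1}$, or $B$ against $B^{-1}$, contribute nothing to $I_{(1)}$.

Nine terms remain, each containing one trace $\tr(A^iB^j)$. The row permutations $\sigma=\mathrm{id},(1\,2),(2\,3)$ give $i=0,1,-1$, respectively. The column permutations $\tau=(1\,3\,2),(2\,3),(1\,2)$ give $j=0,1,-1$, respectively. Each matrix not used in this trace appears in a trace of its own. The nine terms add up to
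\begin{multline*}
2\Wg(\mathrm{id})\,\mathrm{Re}\big[\tr(AB^{-1})\tr(A^{-1})\tr(B)\big]+2\Wg((1\,2\,3))\,\mathrm{Re}\big[\tr(AB)\tr(A^{-1})\tr(B^{-1})\big]\\
+\big(4\Wg((1\,2))+n\Wg((1\,2\,3))\big)\,|\tr A|^2\,|\tr B|^2 .
\end{multline*}

Write $p_j(a)=\tr(a^j)$. Let $\varrho$ be a realization of $\psi$ by real orthogonal matrices, and put
\[
X=\E\big[p_k(a)\,a^{-k}\otimes\varrho(a)\big].
\]
Multiply each of the three expressions above by $\psi(av^{-1})$ and take expectations. We use the Hilbert--Schmidt norm.
\begin{itemize}
\item The expression $\tr(AB^{-1})\tr(A^{-1})\tr(B)$ gives $\tr(XX^*)=\|X\|^2$.
\item The expression $\tr(AB)\tr(A^{-1})\tr(B^{-1})$ gives $\tr(XX')$, where $X'$ is $X$ transposed in its second factor. This is at most $\|X\|^2$ in absolute value.
\item The expression $|\tr A|^2|\tr B|^2$ gives $\big(\int|p_k|^2\psi\big)^2/\dim\psi=O(n^{-d})$.
\end{itemize}
Therefore
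\begin{equation}\label{eq:I1}
I_{(1)}=(2+o(1))\,n^{-3}\|X\|^2+O(n^{-d-4}).
\end{equation}

To bound $\|X\|$ from below, pair $X$ with $Z=\sum_{i,j}E_{ij}\otimes\dot\varrho(E_{ji})$. Here $E_{ij}$ are the matrix units and $\dot\varrho$ is the complexified derivative of $\varrho$. The Casimir eigenvalue of $\varrho$ is $2k(n+k-1)$, so $\|Z\|^2=O(n^{d+1})$. Also $\tr(XZ)=\E[p_k\cdot D\psi]$, where
\[
(D\psi)(a)=\frac{d}{ds}\Big|_{s=0}\psi\big(a\exp(sa^{-k})\big).
\]
The derivation $D$ satisfies $Dp_j=j\,p_{j-k}$, where $p_0=n$.

By \cite{Koi}, $\psi=h_k\overline{h_k}-h_{k-1}\overline{h_{k-1}}$, where $h_j$ is the complete symmetric polynomial in the eigenvalues. Written as a polynomial in $p_{\pm1},\dots,p_{\pm k}$, this involves $p_k$ only through the term $p_k\overline{h_k}/k$. So $D\psi$ equals $n\overline{h_k}$ plus a fixed polynomial in the $p_j$ with $j\ne0$. Haar moments of these $p_j$ are bounded \cite{DS}, and $\E[p_k\overline{h_k}]=1$. Hence $\tr(XZ)=n+O(1)$.

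By Cauchy--Schwarz, $\|X\|^2$ is at least a positive constant times $n^{1-d}$. Now use \eqref{eq:I1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In \eqref{eq:Inu}, the term $\nu=(1)$ is $\Theta(n^{-d-2q})$ by Lemma \ref{lem:lower}. By Lemma \ref{lem:upper}, each term with $|\nu|\ge2$ is $O(n^{-4(q-1)-d-3})$, which is smaller because $q\ge1$. Hence
\[
\E_w[\psi]=\Theta(n^{-d-2q})=\Theta\left(n^{-(2k+2p-4)}\right).
\]
In particular $w$ is not primitive in the ambient group of rank $p$, so $\pi(w)\le p$. Lemma \ref{lem:pi} gives equality.
\end{proof}

\section{More Consequences}\label{sec:more}

Corollary \ref{cor:opt} combines \eqref{eq:main2} with Theorem \ref{thm:sharp}. For $p=2$ it uses \eqref{eq:main1} and the identity $\E_{[x_1,x_2]}[\psi]=1/\dim\psi$.

\begin{proof}[Proof of Corollary \ref{cor:moments}]
By \cite{Koi}, for large $n$ the function $\prod_i\tr(U^{m_i})$ is a fixed finite linear combination of stable irreducible characters. All of them have $|\lambda|-|\mu|=\sum_im_i$. The trivial character gives the Haar integral. Every other character has $d\ge2$, and so $d-\theta(d)\ge2$. Apply \eqref{eq:main2}.
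\end{proof}

Proposition \ref{prop:euler} also has a purely algebraic consequence, concerning the commutator length $\cl$ of powers.

\begin{cor}
Let $w\in[\F,\F]$ be a non-power, and let $m\ge2$. Then
\[
2\cl(w^m)-1\ \ge\ m+2\pi(w)-4-\theta(m).
\]
In particular, $\cl(w^2)\ge\pi(w)$.
\end{cor}

\begin{proof}
By Culler's theorem \cite{Cul}, some matching of the letters of $w^m$ yields a surface of genus $\cl(w^m)$. This is a diagram of type $(m,0)$ with $-\chi(\Lambda)=2\cl(w^m)-1$. It is reduced, since all slots over a given letter have the same sign.

The loop $w^m$ is null-homologous in $W$, and hence so is $w$. Thus $w$ is non-primitive in $H(\Delta)$, and $-\chi(W)\ge\pi(w)-1$. Apply Proposition \ref{prop:euler}.
\end{proof}

\section{Some Open Problems}\label{sec:open}

\begin{enumerate}
\item Can $\theta(d)$ be removed from \eqref{eq:main2}? The loss arises only in Lemma \ref{lem:colors}, and only when the graph $B_e$ has a cut vertex. We do not know whether it really occurs for diagrams, or whether such diagrams can contribute to the leading term.
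\item What is the optimal exponent for unbalanced characters? Theorem \ref{thm:sharp} concerns only balanced ones.
\item Is every word that induces the Haar measure on all the groups $\U(n)$ primitive? This question from \cite{MP15} would be settled by the conjecture of \cite{PS}. It calls for lower bounds valid for every word, whereas ours hold only for the words of Theorem \ref{thm:sharp}.
\end{enumerate}

\begin{thebibliography}{MdlS24}

\bibitem[Bro22]{Bro} Y. Brodsky, \emph{Word measures on unitary groups: improved bounds for small representations}, arXiv:2208.11957.

\bibitem[C\'S06]{CS} B. Collins and P. \'Sniady, \emph{Integration with respect to the Haar measure on unitary, orthogonal and symplectic group}, Comm. Math. Phys. 264 (2006), 773--795.

\bibitem[Cul81]{Cul} M. Culler, \emph{Using surfaces to solve equations in free groups}, Topology 20 (1981), 133--145.

\bibitem[DS94]{DS} P. Diaconis and M. Shahshahani, \emph{On the eigenvalues of random matrices}, J. Appl. Probab. 31A (1994), 49--62.

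\bibitem[HP20]{HP} L. Hanany and D. Puder, \emph{Word measures on symmetric groups}, arXiv:2009.00897.

\bibitem[Hug70]{Hug} I. Hughes, \emph{Division rings of fractions for group rings}, Comm. Pure Appl. Math. 23 (1970), 181--188.

\bibitem[JL23]{JL} A. Jaikin-Zapirain and M. Linton, \emph{On the coherence of one-relator groups and their group algebras}, arXiv:2303.05976.

\bibitem[Koi89]{Koi} K. Koike, \emph{On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters}, Adv. Math. 74 (1989), 57--86.

\bibitem[LW22]{LW} L. Louder and H. Wilton, \emph{Negative immersions for one-relator groups}, Duke Math. J. 171 (2022), 547--594.

\bibitem[Mag21]{Mag} M. Magee, \emph{Random unitary representations of surface groups II: the large $n$ limit}, arXiv:2101.03224.

\bibitem[MdlS24]{MdlS} M. Magee and M. de la Salle, \emph{Strong asymptotic freeness of Haar unitaries in quasi-exponential dimensional representations}, arXiv:2409.03626.

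\bibitem[MN13]{MN} S. Matsumoto and J. Novak, \emph{Jucys--Murphy elements and unitary matrix integrals}, Int. Math. Res. Not. 2013, 362--397.

\bibitem[MP15]{MP15} M. Magee and D. Puder, \emph{Word measures on unitary groups}, arXiv:1509.07374.

\bibitem[MP19]{MP19} M. Magee and D. Puder, \emph{Matrix group integrals, surfaces, and mapping class groups I: $\U(n)$}, Invent. Math. 218 (2019), 341--411.

\bibitem[Neu49]{Neu} B. H. Neumann, \emph{On ordered division rings}, Trans. Amer. Math. Soc. 66 (1949), 202--252.

\bibitem[PP15]{PP15} D. Puder and O. Parzanchevski, \emph{Measure preserving words are primitive}, J. Amer. Math. Soc. 28 (2015), 63--97.

\bibitem[PS23]{PS} D. Puder and Y. Shomroni, \emph{Stable invariants of words from random matrices}, arXiv:2311.17733.

\bibitem[Pud14]{Pud14} D. Puder, \emph{Primitive words, free factors and measure preservation}, Israel J. Math. 201 (2014), 25--73.

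\bibitem[TS26]{TS} N. Ta Shma, \emph{Cycle counting and character expectations using alternating structures}, arXiv:2608.27593.

\end{thebibliography}

\end{document}
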